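\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}

\title{The growth rate inequality in the two sphere by winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For a continuous map $f:S^2\to S^2$ of degree $d$ with $|d|>1$, write $N_nf$ for the number, possibly infinite, of solutions of $f^n(x)=x$. A problem of Shub \cite{shub2} asks for conditions under which
\begin{equation}\label{rate}
\limsup_{n\to\infty}\frac1n\log N_nf\geq\log|d|.
\end{equation}
A map satisfying \eqref{rate} is said to \emph{have the rate}.

Continuity is not enough: the only periodic points of $re^{i\theta}\mapsto 2re^{2i\theta}$ are $0$ and $\infty$. Positive answers are known for rational maps \cite{shub}, for $C^1$ maps preserving the latitudes \cite{ps,mis} or the longitudes \cite{gmn}, and for maps with a completely invariant pair of attracting fixed points \cite{iprx}. Honorato, Iglesias, Portela, Rovella, Valenzuela and Xavier \cite{h} replaced complete invariance by a condition on loops. Later work treats $C^1$ maps with a completely invariant pair of points \cite{bh} and $C^1$ maps preserving a singular foliation \cite{hms}; neither result contains the theorem of \cite{h}. A survey is given in \cite{x}.

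This note gives a short proof of the theorem of \cite{h}, with a sharp count. Two fixed points $N$ and $S$ are called \emph{attracting} if they have disjoint open neighborhoods $V_N$ and $V_S$ with $f(\overline{V_N})\subset V_N$ and $f(\overline{V_S})\subset V_S$. This is the weak sense used in \cite[Section 2]{h}. The neighborhoods need not be discs, and their orbits need not converge.

\medskip
\noindent
{\bf Theorem A.}
{\em Let $N$ and $S$ be attracting fixed points of a continuous map $f:S^2\to S^2$ of degree $d$, $|d|>1$, and put $A=S^2\setminus\{N,S\}$. Suppose that
\begin{itemize}
\item[(H)] every loop in $f^{-1}(A)$ that is null-homotopic in $A$ is mapped by $f$ to a loop that is null-homotopic in $A$.
\end{itemize}
Then $N_nf\geq|d^n-1|+2$ for all $n\geq1$. In particular, $f$ has the rate.}

\medskip
Equality holds for $z\mapsto z^k$ and $z\mapsto\bar z^k$, $k\geq2$. The example above satisfies (H), so one attracting pole would not suffice.

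The proof in \cite{h} has four stages. It deforms $f$ until the preimage of the poles consists of the poles and finitely many essential circles. It computes Lefschetz indices in the universal cover of each remaining annulus. It collapses the circles to decompose the degree. Finally it compares the contributions of neighboring annuli.

The proof below needs none of these stages. We put the poles at $0$ and $\infty$ and study $h(z)=f^n(z)/z$. This function winds $d^n-1$ times along a cycle separating its zeros from its poles. If it winds $\pm m$ times along the part of the cycle in one component of its domain, then (H) gives it a continuous $m$-th root there, and each $m$-th root of unity produces a different solution of $h=1$.

The idea of counting component by component is taken from \cite{h}, which builds on the annulus case \cite{iprx}. Rewriting a fixed point equation as $h=1$ is a familiar device for maps of circles and tori. Separating the solutions by a lift of $h$ is the basic idea of Hopf's root theory (see \cite{bs}), and the grid cycles are those used in proofs of Runge's theorem (see \cite[Chapter 13]{r}). No result of these works is assumed. The tools are winding numbers, the lifting criterion, the Mayer--Vietoris sequence and the Schoenflies theorem.

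\section{Straightening the attractors}

Let $P\neq\emptyset$ and $Q\ni\infty$ be disjoint compact subsets of $\Ch=\C\cup\{\infty\}$. Tile the plane by small closed regular hexagons, and let $D$ be the union of the tiles that meet $P$. If the tiles are small enough, then
\[
P\subset\inte D\qquad\text{and}\qquad D\cap Q=\emptyset.
\]
We call $D$ a \emph{tiled neighborhood of $P$ avoiding $Q$}. It is compact, and it is connected if $P$ is. Only three tiles meet at a vertex, so $\partial D$ consists of finitely many disjoint simple closed curves. We orient them with $D$ on their left.

The first lemma is a choice of coordinates. It does not alter the dynamics.

\begin{lemma}\label{coord}
Let $N,S$ be attracting fixed points of $f$. One can identify $S^2$ with $\Ch$ by a homeomorphism so that $S=0$, $N=\infty$, and there are compact connected sets $L_S\ni0$ and $L_N\ni\infty$, each mapped by $f$ into its own interior, with
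\[
\{|z|=1\}\subset L_S\subset\{|z|\leq1\},\qquad
\{|z|=2\}\subset L_N\subset\{|z|\geq2\}.
\]
\end{lemma}

\begin{proof}
Replacing $V_S$ and $V_N$ by their components containing $S$ and $N$, we may assume that they are connected. In the plane $S^2\setminus\{N\}$, let $L_S$ be a tiled neighborhood of the connected set $f(\overline{V_S})$ avoiding $S^2\setminus V_S$. Then $S\in f(L_S)\subset\inte L_S$. Define $L_N\subset V_N$ symmetrically.

The set $L_S$ is a sphere with finitely many open Jordan discs removed, and one of these discs contains the connected set $L_N$. The complement of that disc is a closed disc $\Delta_S$, disjoint from $L_N$, with $\partial\Delta_S\subset L_S\subset\Delta_S$. Define $\Delta_N$ symmetrically. The disc $\Delta_S$ misses $\partial\Delta_N$ and contains the point $S\notin\Delta_N$, so the two discs are disjoint. By the Schoenflies theorem, some homeomorphism $S^2\to\Ch$ takes $(\Delta_S,S)$ to $(\{|z|\leq1\},0)$ and $(\Delta_N,N)$ to $(\{|z|\geq2\},\infty)$.
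\end{proof}

From now on $A=\C\setminus\{0\}$.

\section{Index calculation}

A \emph{cycle} is a finite integer combination of loops in $\C$. If $\phi$ is continuous on a cycle $\Gamma$ with values in $A$, let $w(\phi,\Gamma)\in\Z$ be the total variation of $\arg\phi$ along $\Gamma$, taken with sign and divided by $2\pi$. It is additive in $\Gamma$ and turns products of functions into sums. If $w(\phi,\Gamma)\neq0$, then $\phi(\Gamma)$ meets every ray from $0$.

The index $\Ind_\Gamma(a)=w(z-a,\Gamma)$ is locally constant off $\Gamma$ and vanishes near $\infty$. A loop $\gamma$ in $A$ is null-homotopic in $A$ exactly when $\Ind_\gamma(0)=0$. For a tiled neighborhood $D$, the index of $\partial D$ is $1$ on $\inte D$ and $0$ off $D$.

\begin{lemma}\label{index}
Let $D$ be a tiled neighborhood and $W\subset\C$ a connected open set. Suppose that each boundary curve of $D$ either lies in $W$ or misses $W$, and let $\Gamma$ be the sum of those lying in $W$. Then $|\Ind_\Gamma|\leq1$ on $\C\setminus\Gamma$.
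\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is not empty. The remaining curves miss $W$, so their total index is a constant $c$ on $W$. Hence $\Ind_\Gamma=\Ind_{\partial D}-c$ takes values in $\{-c,1-c\}$ on $W\setminus\Gamma$. Every component of $\C\setminus\Gamma$ has a boundary point on $\Gamma$, and therefore meets $W$. So $\Ind_\Gamma$ takes values in $\{-c,1-c\}$ everywhere. One of these two consecutive integers is $0$, the value near $\infty$.
\end{proof}

The next lemma turns winding into distinct solutions.

\begin{lemma}\label{root}
Let $W\subset A$ be a connected open set, $h:W\to A$ a continuous function, and $\Gamma$ a cycle in $W$ with $|\Ind_\Gamma(0)|\leq1$. Suppose that:
\begin{enumerate}
\item $w(h,\gamma)=0$ for every loop $\gamma$ in $W$ with $\Ind_\gamma(0)=0$;
\item every point of $\Gamma$ where $h$ is real and positive lies in a disc contained in $W$ on which $\re h>0$ and which contains a solution of $h=1$.
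\end{enumerate}
Then $h=1$ has at least $m=|w(h,\Gamma)|$ solutions in $W$.
\end{lemma}

\begin{proof}
Assume $m>0$. A cycle in $W$ can be made into a single loop by adding paths in $W$ traversed once in each direction, so (1) also holds for cycles. In particular $\varepsilon=\Ind_\Gamma(0)$ is not zero, and thus $\varepsilon=\pm1$. For any loop $\gamma$ in $W$, applying (1) to the cycle $\gamma-\varepsilon\Ind_\gamma(0)\,\Gamma$ gives
\[
w(h,\gamma)=\varepsilon\Ind_\gamma(0)\,w(h,\Gamma)\in m\Z.
\]
By the lifting criterion \cite[Proposition 1.33]{hat} for the covering $u\mapsto u^m$ of $A$, there is a continuous $\psi:W\to A$ with $\psi^m=h$. It satisfies $w(\psi,\Gamma)=\pm1$.

Let $\zeta^m=1$. At some point $z\in\Gamma$, the value $\psi(z)$ lies on the ray through $\zeta$. Then $h(z)>0$, so $z$ lies in a disc as in (2), containing a point $p$ with $h(p)=1$. On this disc, the quotient of $\psi$ by the principal $m$-th root of $h$ is continuous and takes values in the $m$-th roots of unity. It is therefore constant, equal to its value $\zeta$ at $z$. Hence $\psi(p)=\zeta$, and the $m$ choices of $\zeta$ give $m$ different points $p$.
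\end{proof}

\section{Degree}

We need the argument principle for continuous maps. It is standard, and we include the proof.

\begin{lemma}\label{degree}
Let $g:\Ch\to\Ch$ be continuous, and let $D$ be a tiled neighborhood with $g^{-1}(0)\subset\inte D$ and $g^{-1}(\infty)\cap D=\emptyset$. Then $w(g,\partial D)=\deg g$.
\end{lemma}

\begin{proof}
Cover the sphere by $\C$ and $\Ch\setminus\{0\}$. The Mayer--Vietoris boundary map $H_2(\Ch)\to H_1(A)$ sends the fundamental class to the class $[C]$ of the unit circle. The preimages of these two open sets under $g$ contain $D$ and $\Ch\setminus\inte D$ respectively. So their boundary map $H_2(\Ch)\to H_1(g^{-1}(A))$ sends the fundamental class to $[\partial D]$. By naturality, $g_*[\partial D]=(\deg g)[C]$.
\end{proof}

\section{Proof}

\begin{proof}[Proof of Theorem A]
Use the coordinates of Lemma \ref{coord}. Fix $n\geq1$ and put
\[
g=f^n,\qquad M=\{1\leq|z|\leq2\},\qquad U=g^{-1}(A)\cap\inte M.
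\]
Let $h:A\to\Ch$ be the continuous map $h(z)=g(z)/z$. It suffices to find $|d^n-1|$ solutions of $h=1$ in $U$, since $0$ and $\infty$ are two more fixed points of $g$.

Because the poles are fixed, a loop $\gamma$ in $g^{-1}(A)$ lies in $A$ and satisfies $f^j(\gamma)\subset f^{-1}(A)$ for $0\leq j<n$. Applying (H) $n$ times, we get
\begin{equation}\label{loops}
\Ind_\gamma(0)=0\quad\Longrightarrow\quad
w(h,\gamma)=w(g,\gamma)-\Ind_\gamma(0)=0.
\end{equation}

\smallskip
\noindent
{\em Step 1: the cycle.}
Since $g$ maps $L_S$ and $L_N$ into their interiors, $|h|<1$ on $\{|z|=1\}$ and $|h|>1$ on $\{|z|=2\}$. So every solution $p\in M$ of $h=1$ lies in $U$. Around each such $p$ choose an open disc $B_p\subset U$ on which $\re h>0$, and let $B$ be the union of these discs. Consider the compact sets
\begin{align*}
P&=L_S\cup g^{-1}(0)\cup\{z\in M\setminus B:\ h(z)\in[0,1]\},\\
Q&=L_N\cup g^{-1}(\infty)\cup\{z\in M\setminus B:\ h(z)\in[1,\infty]\}.
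\end{align*}
They are disjoint. Indeed, $|h|<1$ on $P\cap M$ and $|h|>1$ on $Q\cap M$, while $g(P\setminus M)\subset L_S$ and $g(Q\setminus M)\subset L_N$.

Let $D$ be a tiled neighborhood of $P$ avoiding $Q$. By Lemma \ref{degree},
\[
w(h,\partial D)=w(g,\partial D)-\Ind_{\partial D}(0)=d^n-1.
\]

\smallskip
\noindent
{\em Step 2: the count.}
The cycle $\partial D$ misses $P\cup Q$, so it lies in $g^{-1}(A)$ and misses $\partial M$. Thus each of its curves either lies in $U$ or misses $M$. A curve $\gamma$ of the second kind misses the connected set $L_S\cup M\cup L_N$, which contains $0$ and $\infty$. Hence $\Ind_\gamma(0)=0$, and $w(h,\gamma)=0$ by \eqref{loops}.

For each component $W$ of $U$, let $\Gamma_W$ be the sum of the boundary curves of $D$ that lie in $W$. Only finitely many of these sums are nonempty, and
\[
\sum_W w(h,\Gamma_W)=d^n-1.
\]
We check that Lemma \ref{root} applies to $W$, $h$ and $\Gamma_W$. Lemma \ref{index} gives $|\Ind_{\Gamma_W}(0)|\leq1$, and condition (1) is \eqref{loops}. For (2), a point of $\Gamma_W$ where $h$ is real and positive lies in $M\setminus(P\cup Q)$, hence in some $B_p$. This disc is a connected subset of $U$ that meets $W$, so it is contained in $W$.

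Each $W$ therefore contains at least $|w(h,\Gamma_W)|$ solutions of $h=1$. The components are disjoint, so
\[
N_nf\ \geq\ 2+\sum_W|w(h,\Gamma_W)|\ \geq\ 2+|d^n-1|.\qedhere
\]
\end{proof}

\end{document}
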